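\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\KL}{\mathrm{KL}}

\title{Unshardable Codes over Small Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

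\begin{document}
\maketitle

\begin{abstract}
A code with $k$ message symbols is $(\ell,s)$-\emph{unshardable} if each message symbol can be read from $\ell$ codeword symbols, and any set of erasures that destroys one message symbol destroys at least $s$ of them. Amireddy, Dodis, Goyal, Mook, Sudan and Wichs constructed $(O(1/\eps),(1-\eps)k)$-unshardable linear codes of any rate $R<1$ over fields of size $2^{O(1/\eps)}$. We determine how small the field can be.
\begin{enumerate}
\item Random codes with the same parameters exist over every field of size at least $(1/\eps)^{1+\gamma}$, for any fixed $\gamma>0$. At rate $1-\eta$, the optimal locality is $\Theta(\eps^{-1}\log(1/\eta)+\eta^{-1}\log(1/\eps))$, and field size $\max\{\eps^{-2},\eta^{-1}\}$ suffices to attain it.
\item Explicit codes with the same parameters exist over fields of size $2^{O(\log^2(1/\eps))}$.
\item Every linear code over $\F_q$ satisfies $s\le(1-1/q)k+\ell$, so $q\ge1/\eps$ is necessary. Over every finite field, explicit codes of any rate and constant locality approach this bound.
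\end{enumerate}
The constructions are direct sums. They exploit the fact that unshardability constrains only the minimal codewords, and that a direct sum has few of these.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that a server stores an encoding of many records and wishes to censor one of them by erasing symbols. Amireddy, Dodis, Goyal, Mook, Sudan and Wichs~\cite{ADGMSW} recently showed that the encoding can force the server to lose almost all of the records, even though each record can be read with a constant number of queries. This paper addresses the following question: How large an alphabet does such a guarantee require?

We work with linear codes $\vm\mapsto\vm^\top G$, where $G\in\F_q^{k\times n}$ has rank $k$. A set $T\subseteq[n]$ \emph{determines} $i\in[k]$ if $m_i$ is a function of the codeword symbols indexed by $T$.

\begin{definition}[Unshardable codes~\cite{ADGMSW}]
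The code $G$ has \emph{locality} $\ell$ if each $i\in[k]$ is determined by some set of size at most $\ell$. It is \emph{$s$-unshardable} if, for each $T\subseteq[n]$, the number of indices that $T$ does not determine is either zero or at least $s$. It is \emph{$(\ell,s)$-unshardable} if it has both properties.
\end{definition}

\paragraph{Known Bounds and Constructions.} Linear codes obey $s\le k-k/\ell+1$~\cite[Theorem 1.2]{ADGMSW}, so unshardability $(1-\eps)k$ requires locality $\Omega(1/\eps)$. The main theorem of that paper~\cite[Theorem 1.3]{ADGMSW} matches this bound. For each $R<1$, it gives explicit $(O_R(1/\eps),(1-\eps)k)$-unshardable codes of rate at least $R$ over a field of size
\[q=2^{O_R(1/\eps)}.\]
The probabilistic construction given there uses $q=(1/\eps)^{O(1/\eps)}$ and has rate $\Theta(\eps)$. Over a prescribed field such as $\F_2$, the paper obtains non-explicit codes with locality $2$ and unshardability $ck$ for a small constant $c$~\cite[Theorems 6.8 and 6.10]{ADGMSW}. We know of no later improvement, and of no earlier lower bound on $q$.

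\paragraph{The Exponential Barrier.} The main construction of~\cite{ADGMSW} finds a matrix $B\in\F_q^{k\times k}$ such that $\vz^\top B$ has weight at least $(1-\eps)k$ for every nonzero $\vz\in\F_2^k$. This gives $2^k$ words of length $k$ at pairwise distance at least $(1-\eps)k$, and the Singleton bound forces $2^k\le q^{\eps k+1}$. Thus no choice of ingredients takes that method below $q=2^{1/\eps}$.

\subsection{Our Results}

Our first theorem reduces the field size from exponential to nearly linear in $1/\eps$, with the same rate and the same order of locality.

\begin{theorem}[Polynomial-size fields]\label{thm:main}
Let $0<\eps\le1/4$ and $R<1$, and let $q\ge2/\eps$ be a prime power. There is an infinite family of linear codes over $\F_q$ of rate at least $R$ that are $(\ell,(1-\eps)k)$-unshardable with
\begin{equation}\label{eq:main}
\ell=O_R\left(\frac1\eps\cdot\frac{\log q}{\log(\eps q)}\right).
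\end{equation}
If $R=1-\eta$ with $\eta\le1/4$, and $q\ge\max\{\eps^{-2},\eta^{-1}\}$, then one can take
\begin{equation}\label{eq:sharp}
\ell=O\left(\frac{\log(1/\eta)}{\eps}+\frac{\log(1/\eps)}{\eta}\right)
\end{equation}
with an absolute implied constant. For fixed parameters, the codes can be sampled in time $\poly(k)$ with failure probability $2^{-\Omega(k)}$.
\end{theorem}

In particular, for $0<\gamma\le1$, every $q\ge(1/\eps)^{1+\gamma}$ gives $\ell=O_R(1/(\gamma\eps))$. The next theorem shows that the field size is close to the smallest possible, and that~\eqref{eq:sharp} is optimal.

\begin{theorem}[Limits on field size and locality]\label{thm:limits}\leavevmode
\begin{enumerate}
\item Every $(\ell,s)$-unshardable linear code over $\F_q$ satisfies $s\le(1-1/q)k+\ell$.
\item Let $0<\eps,\eta\le1/4$. If there are $(\ell,(1-\eps)k)$-unshardable linear codes of rate at least $1-\eta$ for infinitely many $k$, over any fields, then
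\[\ell\ge\frac13\max\left\{\frac{\ln(1/\eta)}{\eps},\frac{\ln(1/\eps)}{\eta}\right\}.\]
\end{enumerate}
\end{theorem}

By the first part, unshardability $(1-\eps)k$ with locality $o(k)$ requires $q\ge1/\eps$, whatever the rate.

We next turn to explicit codes. The case $a=2$ of the following theorem is the main theorem of~\cite{ADGMSW} with $2^{O_R(1/\eps)}$ replaced by $2^{O_R(\log^2(1/\eps))}$.

\begin{theorem}[Explicit codes]\label{thm:explicit}
Let $0<\eps\le1/4$, $R<1$ and $2\le a\le1/\eps$. For some $q\le2^{O_R(\log^2(1/\eps)/\log a)}$, there is an explicit infinite family of $(O_R(a/\eps),(1-\eps)k)$-unshardable linear codes over $\F_q$ of rate at least $R$.
\end{theorem}

With a larger constant locality, explicit codes approach the first bound of Theorem~\ref{thm:limits} over every field.

\begin{theorem}[Every field]\label{thm:all}
For every prime power $q$, $R<1$ and $0<\gamma<1/2$, there is an explicit infinite family of $(\ell,(1-1/q-\gamma)k)$-unshardable linear codes over $\F_q$ of rate at least $R$, where $\ell=O_R(\gamma^{-3}\log^2(1/\gamma)\log q)$.
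\end{theorem}

Hence, at every rate below $1$, the supremum of the limiting value of $s/k$ over constant-locality families over $\F_q$ is exactly $1-1/q$. Table~\ref{tab:summary} collects the consequences for $s=(1-\eps)k$. We also give binary codes that are locally decodable under errors (Remark~\ref{rem:ldc}), and explicit codes meeting $s\le k-k/\ell+1$ for all $\ell\le k<q$ (Proposition~\ref{prop:low}).

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & Field size & Locality & Rate & Explicit\\ \hline
\cite{ADGMSW} & $2^{O(1/\eps)}$ & $O(1/\eps)$ & any $R<1$ & yes\\ \hline
Theorem~\ref{thm:main} & $O(\eps^{-1-\gamma})$ & $O(1/\eps)$ & any $R<1$ & no\\
Theorem~\ref{thm:main} & $O(1/\eps)$ & $O(\eps^{-1}\log(1/\eps))$ & any $R<1$ & no\\
Theorem~\ref{thm:explicit} & $2^{O(\log^2(1/\eps))}$ & $O(1/\eps)$ & any $R<1$ & yes\\
Theorem~\ref{thm:explicit} & $\poly(1/\eps)$ & $O(\eps^{-1-\gamma})$ & any $R<1$ & yes\\
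Theorem~\ref{thm:all} & $O(1/\eps)$ & $O(\eps^{-3}\log^3(1/\eps))$ & any $R<1$ & yes\\
Proposition~\ref{prop:low} & $O(\eps^{-2})$ & $O(1/\eps)$ & $\Omega(\eps)$ & yes\\ \hline
\end{tabular}
\caption{Codes with unshardability $(1-\eps)k$. Constants may depend on $R$ and on the fixed $\gamma>0$.}\label{tab:summary}
\end{table}

\begin{remark}[What remains open]
We do not obtain explicitness, constant rate, locality $O(1/\eps)$ and field size $\poly(1/\eps)$ all at once, although we obtain any three of them. When $q=O(1/\eps)$, a factor of $\log(1/\eps)$ separates our upper and lower bounds on locality. Finally, the relative distance of our codes is a positive constant that depends on $\eps$, whereas the transformation of~\cite{ADGMSW} keeps the relative distance of its base code.
\end{remark}

\subsection{Technical Overview}

The proofs use four ideas.

\begin{itemize}
\item \textbf{Idea 1: Only minimal codewords matter.} The most selective erasures leave a set of columns of rank exactly $k-1$. The message is then known up to multiples of one vector, whose codeword has minimal support. Unshardability is the least weight of such a \emph{minimal message}. To bound it from above, we find at least $s/\ell$ messages whose pairwise differences are minimal, and apply Plotkin's averaging argument~\cite{Plotkin}.

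\item \textbf{Idea 2: Direct sums.} We store $M$ independent codewords of a base code of dimension $r=k/M$. A sparse linear map stretches each of them to length $k$, and the message is the sum of the stretched words. A minimal codeword lies in just one of the $M$ summands, so cancellation between summands is harmless. Each sparse map therefore has to give large weight to only $2^{O(k/M)}$ words, which removes the Singleton obstruction.

\item \textbf{Idea 3: Dividing the queries among the summands.} A message symbol needs only $t=O(\log(1/\eps))$ random queries to a good code to see a nonzero entry with probability $1-\eps^2$. Locality $O(1/\eps)$ thus pays for $M=C/(\eps\log(1/\eps))$ summands, for a large constant $C$. Each summand then has $(1/\eps)^{O(\eps k/C)}$ minimal messages up to scaling. When $q\ge(1/\eps)^{1+\gamma}$, a fixed one acquires $\eps k$ zeros with probability $\eps^{\Omega(\gamma\eps k)}$. A union bound succeeds with $C=O(1/\gamma)$.

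\item \textbf{Idea 4: Unbalanced dispersers.} For explicit codes we take the queries from a disperser, as in the distance amplification of Alon, Bruck, Naor, Naor and Roth~\cite{ABNNR}. We prevent cancellation within a summand by the extension-field method of~\cite{ADGMSW}. The extension degree now depends only on the number $t$ of queries to one summand. A zig-zag disperser~\cite{RVW} gives $t=O(\log^2(1/\eps))$ while keeping $Mt=O(1/\eps)$.
\end{itemize}

\paragraph{Organization.} Section~\ref{sec:prelims} lists the tools we use. Section~\ref{sec:minimal} characterizes unshardability and proves Theorem~\ref{thm:limits}. Section~\ref{sec:random} develops the direct-sum transformation and proves Theorem~\ref{thm:main}. Section~\ref{sec:explicit} contains the explicit constructions, and Appendix~\ref{app:disperser} constructs the disperser.

\section{Preliminaries}\label{sec:prelims}

We write $|\vm|$ for Hamming weight and $\one_i$ for the $i$-th standard basis vector. We identify a code with its generator matrix, which always has full row rank. The columns of $G$ are $\vg_1,\dots,\vg_n$. A set $T$ determines $i$ exactly when $\one_i$ lies in the span of $\{\vg_j:j\in T\}$. A family is \emph{explicit} if its generator matrices can be computed in deterministic time $\poly(k)$. Here $R$, $\eps$ and $\gamma$ are fixed, and we allow exhaustive search for objects whose size does not depend on $k$. When proving that the rate is at least $R$, we assume without loss of generality that $R\ge1/2$.

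For $0<p<\eps<1$, let $\KL(\eps\|p)=\eps\ln\frac\eps p+(1-\eps)\ln\frac{1-\eps}{1-p}$. The Chernoff bound states that
\begin{equation}\label{eq:chernoff}
\Pr[\mathrm{Bin}(k,p)\ge\eps k]\le e^{-k\,\KL(\eps\|p)},\qquad\text{and}\qquad \KL(\eps\|p)\ge2(\eps-p)^2.
\end{equation}

\subsection{Codes and Matrices}

\begin{fact}[Concatenated codes; see~\cite{GRS}]\label{fact:good}
For each $R<1$ there is $\delta(R)>0$ such that, over every finite field, there is an explicit infinite family of linear codes of rate at least $R$ and relative distance at least $\delta(R)$.
\end{fact}

\begin{fact}[Algebraic-geometry codes~\cite{GS,SAKSD}]\label{fact:ag}
Let $q\ge49$ be a square prime power. For infinitely many $N$ and all $r\le N/2$, there are explicit linear codes over $\F_q$ of length $N$ and dimension $r$ in which each nonzero codeword has at most $r+N/(\sqrt q-1)$ zeros.
\end{fact}

\begin{lemma}[{\cite[Claim 4.6]{ADGMSW}}]\label{lem:diag}
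Given a square matrix $B_0$ over $\F_q$ and distinct $\zeta,\zeta'\in\F_q$, one can find in polynomial time a diagonal matrix $D$ with diagonal entries in $\{\zeta,\zeta'\}$ such that $B_0+D$ is invertible.
\end{lemma}

\begin{proof}
Choose the entries in order, keeping each leading principal minor nonzero. The $i$-th minor is an affine function of $D_{ii}$ whose slope is the preceding minor (or $1$ if $i=1$). So at most one choice fails.
\end{proof}

\subsection{Dispersers}

A map $\Gamma:[K]\times[t]\to[N]$ is a \emph{$(\delta,\eps)$-disperser} if, for every $U\subseteq[N]$ of size at least $\delta N$, at most $\eps K$ inputs $i\in[K]$ miss $U$. Here $i$ \emph{misses} $U$ if $\Gamma(i,y)\notin U$ for all $y\in[t]$. The following lemma is a version of the high min-entropy constructions of Goldreich and Wigderson~\cite{GW} and of Reingold, Vadhan and Wigderson~\cite{RVW}. Appendix~\ref{app:disperser} proves it in the form we need.

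\begin{lemma}[Unbalanced dispersers]\label{lem:disperser}
Fix $0<\delta<1$, $0<\eps\le1/4$ and $2\le a\le1/\eps$. For all sufficiently large $N$, one can construct in time $\poly(N)$ a $(\delta,\eps)$-disperser $\Gamma:[K]\times[t]\to[N]$ with
\[t=O_\delta\left(\frac{\log^2(1/\eps)}{\log a}\right),\qquad K\ge N,\qquad tK=O_\delta(a/\eps)\cdot N.\]
\end{lemma}

\section{Minimal Messages and Unshardability}\label{sec:minimal}

Call a nonzero $\vm\in\F_q^k$ a \emph{minimal message} of $G$ if the columns of $G$ orthogonal to $\vm$ have rank $k-1$. Equivalently, only multiples of $\vm$ are orthogonal to all of these columns. The corresponding codewords are the classical minimal codewords~\cite{AB}. The next proposition is an exact form of the sufficient condition in~\cite[Proposition 3.1]{ADGMSW}.

\begin{proposition}\label{prop:char}
A linear code is $s$-unshardable if and only if all of its minimal messages have weight at least $s$.
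\end{proposition}

\begin{proof}
For $T\subseteq[n]$, let $Z_T$ be the space of vectors orthogonal to $\vg_j$ for all $j\in T$. These columns span $Z_T^\perp$. So $T$ fails to determine $i$ exactly when some vector of $Z_T$ is nonzero at $i$.

Suppose that $\vm$ is minimal and $T$ is the zero set of $\vm^\top G$. Then $\vm$ spans $Z_T$, so exactly $|\vm|$ indices are undetermined. This proves the forward direction. Conversely, suppose that $T$ leaves some index undetermined. Then its columns have rank less than $k$, and we can enlarge $T$ to a set $T'$ of rank exactly $k-1$. The space $Z_{T'}\subseteq Z_T$ is spanned by a minimal message, and $T$ determines no index in its support.
\end{proof}

\begin{observation}\label{obs:minimal}
Let $G\in\F_q^{k\times n}$ be a linear code.
\begin{enumerate}
\item[(a)] For invertible $E$, a vector $\vm$ is minimal for $EG$ if and only if $E^\top\vm$ is minimal for $G$.
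\item[(b)] Up to scaling, $G$ has at most $\binom n{k-1}$ minimal messages.
\item[(c)] If the entries of $G$ lie in a subfield, then each minimal message is a multiple of a vector over that subfield.
\item[(d)] If $G=\diag(A_1,\dots,A_M)$ is block diagonal, then each minimal message $(\vz_1,\dots,\vz_M)$ has exactly one nonzero block $\vz_j$, and $\vz_j$ is minimal for $A_j$.
\end{enumerate}
\end{observation}

\begin{proof}
In (a), the two messages have the same codeword, and $E$ preserves the rank of each set of columns. For (b) and (c), a minimal message spans the solution space of the linear system given by some $k-1$ independent columns. For (d), choose $j$ with $\vz_j\ne0$. Let $\vz'$ be any vector orthogonal to all the columns of $A_j$ that are orthogonal to $\vz_j$. By minimality, $(0,\dots,\vz',\dots,0)$ is a multiple of $(\vz_1,\dots,\vz_M)$. Taking $\vz'=\vz_j$ shows that the other blocks vanish. A general $\vz'$ is a multiple of $\vz_j$, so $\vz_j$ is minimal.
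\end{proof}

We now prove the two limits. The second is analogous to the lower bounds for dispersers of Radhakrishnan and Ta-Shma~\cite{RT}; see also~\cite{AF}.

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
\textbf{Part 1.} Put $\theta=1-1/q$. We may assume that $s>\theta k$, and that $\vg_1,\dots,\vg_k$ form a basis. Let $\vu_1,\dots,\vu_k$ be the dual basis. Each $\vu_i$ is minimal, so $|\vu_i|\ge s$. By averaging, there is a coordinate $x\in[k]$ at which at least $s$ of the $\vu_i$ are nonzero. The vector $\one_x$ is a linear combination of at most $\ell$ columns. Hence one of these columns, say $\vg$, satisfies $\ip{\vu_i,\vg}\ne0$ for all $i$ in a set $J$ of size $h\ge s/\ell$. Rescale so that $\ip{\vu_i,\vg}=1$ for $i\in J$.

Let $i,i'\in J$ be distinct. The difference $\vu_i-\vu_{i'}$ is orthogonal to $\vg$, and to $\vg_j$ for all $j\in[k]\setminus\{i,i'\}$. These $k-1$ columns are independent, because $\vu_i$ is orthogonal to each of these $\vg_j$ but not to $\vg$. So the difference is minimal. Consequently, the $h+1$ vectors in $\{0\}\cup\{\vu_i:i\in J\}$ have pairwise distance at least $s$.

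In any one coordinate, at least $(h+1)^2/q$ of the $(h+1)^2$ ordered pairs of these vectors agree, by Cauchy--Schwarz. Summing over coordinates gives $(h+1)hs\le\theta k(h+1)^2$. Therefore
\[s\le\theta k+\frac{\theta k}{h}\le\theta k+\frac{\theta k}{s}\,\ell\le\theta k+\ell.\]

\textbf{Part 2.} Let $D_i$ be a set of size at most $\ell$ that determines $i$. A set $T$ of size less than $k$ cannot determine every index. By unshardability, it contains $D_i$ for at most $\eps k$ indices $i$. We apply this to two random sets, with $k\to\infty$.

First, put each $j\in[n]$ in $T$ independently with probability $1-2\eta$. Since $n\le k/(1-\eta)$, we have $|T|<k$ with probability $1-o(1)$. Each $D_i$ lies in $T$ with probability at least $(1-2\eta)^\ell$. Hence $(1-2\eta)^\ell\le\eps+o(1)$.

Second, select each $i\in[k]$ independently with probability $2\eps$, and let $T$ be the union of the selected $D_i$. With probability $1-o(1)$, more than $\eps k$ indices are selected, and then $|T|\ge k\ge(1-\eta)n$. A coordinate lying in $d$ of the sets $D_i$ is outside $T$ with probability $(1-2\eps)^d$. The average value of $d$ is at most $\ell k/n\le\ell$. By convexity, $(1-2\eps)^\ell\le\eta+o(1)$.

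Both claimed bounds follow, since $1-2x\ge e^{-3x}$ for $0\le x\le1/4$.
\end{proof}

\section{Unshardable Codes over Polynomial-Size Fields}\label{sec:random}

The following object takes the place of the sparse rebasing of~\cite{ADGMSW}. Its output length $k$ may be much larger than the dimension $r$ of the base code.

\begin{definition}[Spreading]
Let $A\in\F_q^{r\times N}$ be a linear code. A matrix $S\in\F_q^{N\times k}$ is a \emph{$(t,s)$-spreading} of $A$ if it has the following properties:
\begin{enumerate}
\item (Sparsity) Each column of $S$ has at most $t$ nonzero entries.
\item (Rank) The matrix $AS$ has rank $r$.
\item (Weight) Every minimal message $\vz$ of $A$ satisfies $|\vz^\top AS|\ge s$.
\end{enumerate}
\end{definition}

\subsection{A Direct-Sum Transformation}

\begin{lemma}\label{lem:sum}
Let $S\in\F_q^{N\times k}$ be a $(t,s)$-spreading of $A\in\F_q^{r\times N}$, where $k=Mr$ for an integer $M$. One can compute in deterministic polynomial time a code $G\in\F_q^{k\times MN}$ that is $(Mt,s)$-unshardable if $q\ge3$, and $(Mt,s-r)$-unshardable if $q=2$. The codewords of $G$ are the $M$-tuples of codewords of $A$. In particular, $G$ has the same rate as $A$.
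\end{lemma}

\begin{proof}
Some $r$ columns of $AS$ form an invertible matrix $E$. By Observation~\ref{obs:minimal}(a), $S$ is also a $(t,s)$-spreading of $E^{-1}A$. So we may assume that these columns form the identity matrix.

Split $[k]$ into consecutive intervals $I_1,\dots,I_M$ of length $r$. Obtain $S_j$ by permuting the columns of $S$ so that $AS_j$ has the identity matrix in the columns $I_j$. Define
\[\widehat A=\diag(A,\dots,A),\qquad \widehat S=\begin{bmatrix}S_1\\ \vdots\\ S_M\end{bmatrix},\qquad B=\widehat A\widehat S=\begin{bmatrix}AS_1\\ \vdots\\ AS_M\end{bmatrix}\in\F_q^{k\times k}.\]
The diagonal blocks of $B$ are identity matrices. For each $j$ and each $i\in I_j$, multiply column $i$ of $S_j$ by a scalar $\lambda_i$. This changes $B_{ii}$ to $\lambda_i$ and changes no other entry of $B$. By Lemma~\ref{lem:diag}, we can make $B$ invertible using scalars from any set of two field elements. We use two nonzero elements if $q\ge3$, and $\{0,1\}$ if $q=2$. With the matrices so modified, set
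\[G=B^{-1}\widehat A.\]

We have $G\widehat S=I$, and each column of $\widehat S$ has at most $Mt$ nonzero entries. So $G$ has locality $Mt$.

Now let $\vm$ be a minimal message of $G$, and write $\vm^\top=\vz^\top B$. By Observation~\ref{obs:minimal}(a) and (d), $\vz$ has a single nonzero block $\vz_j$, which is minimal for $A$. Thus $\vm^\top=\vz_j^\top AS_j$. This vector arises from $\vz_j^\top AS$ by permuting the coordinates and scaling $r$ of them. Its weight is at least $s$ if the scalars are nonzero, and at least $s-r$ in any case. Proposition~\ref{prop:char} completes the proof.
\end{proof}

\subsection{Random Spreadings}

\begin{lemma}\label{lem:random}
Let $A\in\F_q^{r\times N}$ have relative distance at least $\delta$, and at most $e^{\kappa r}$ minimal messages up to scaling. Let $1/q<p<\eps<1$, and let $k=Mr$, where
\[M\ge\max\left\{\frac1{1-\eps},\frac{2\kappa}{\KL(\eps\|p)}\right\}.\qquad\text{Put}\quad t=\left\lceil\frac1\delta\ln\frac1{p-1/q}\right\rceil.\]
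Sample each column of $S\in\F_q^{N\times k}$ independently as $\sum_{y=1}^t\lambda_y\one_{j_y}$, with all $\lambda_y\in\F_q$ and $j_y\in[N]$ uniform and independent. Then $S$ is a $(t,(1-\eps)k)$-spreading of $A$, except with probability at most $2e^{-k\,\KL(\eps\|p)/2}$.
\end{lemma}

\begin{proof}
Sparsity holds by construction. Fix $\vz\ne0$. The positions $j_1,\dots,j_t$ of a column all avoid the support of $\vz^\top A$ with probability at most $(1-\delta)^t$. Otherwise the corresponding entry of $\vz^\top AS$ is uniform. So the entries of $\vz^\top AS$ are independent, and each vanishes with probability at most $(1-\delta)^t+1/q\le p$. By~\eqref{eq:chernoff} and a union bound, the weight condition fails with probability at most
\[e^{\kappa r-k\,\KL(\eps\|p)}\le e^{-k\,\KL(\eps\|p)/2}.\]

For the rank condition, reveal the columns of $AS$ one at a time. Call a step \emph{wasted} if the rank so far is less than $r$ and the new column does not increase it. While the rank is less than $r$, some $\vz\ne0$ is orthogonal to all revealed columns. The next column is orthogonal to this $\vz$ with probability at most $p$. So the number of wasted steps is stochastically dominated by $\mathrm{Bin}(k,p)$. If the final rank is less than $r$, then more than $k-r\ge\eps k$ steps are wasted. This has probability at most $e^{-k\,\KL(\eps\|p)}$.
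\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $p=1/q+\eps^2$, $x=\eps/p$ and $x_0=\min\{\eps q,1/\eps\}$. Since $1/x=1/(\eps q)+\eps$, the hypotheses give $x\ge\max\{4/3,x_0/2\}\ge x_0^{1/4}$. The inequality $\ln u\ge1-1/u$ gives $(1-\eps)\ln\frac{1-\eps}{1-p}\ge p-\eps$. Also, $1-1/x\le\frac78\ln x$ for $x\ge4/3$. Hence
\[\KL(\eps\|p)\ge\eps\left(\ln x-1+\frac1x\right)\ge\frac\eps8\ln x\ge\frac\eps{32}\ln x_0.\]
Let $A$ be a base code with parameters $\delta$ and $\kappa$ as in Lemma~\ref{lem:random}. Apply that lemma with $M=2+\lceil64\kappa/(\eps\ln x_0)\rceil$ and $t=\lceil2\ln(1/\eps)/\delta\rceil$. Since $q\ge8$, Lemma~\ref{lem:sum} then gives a $(1-\eps)k$-unshardable code with the rate of $A$ and locality
\begin{equation}\label{eq:general}
\ell=Mt=O\left(\frac{\ln(1/\eps)}{\delta}+\frac{\kappa}{\delta\eps}\cdot\frac{\ln(1/\eps)}{\ln x_0}\right).
\end{equation}

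For~\eqref{eq:main}, take $A$ from Fact~\ref{fact:good}. It has at most $2^N\le4^r$ minimal messages up to scaling, so we can take $\kappa=\ln4$. The bound follows from~\eqref{eq:general} because
\[\frac{\ln(1/\eps)}{\ln x_0}=\max\left\{1,\frac{\ln(1/\eps)}{\ln(\eps q)}\right\}\le\frac{\ln q}{\ln(\eps q)}.\]

For~\eqref{eq:sharp}, let $A$ be a uniformly random $r\times N$ matrix with $r=\lceil(1-\eta)N\rceil$, and put $\delta=\eta/8$. Since $q\ge\max\{16,1/\eta\}$, the number of words of weight at most $\delta N$ is at most $(eq/\delta)^{\delta N}\le q^{4\delta N}=q^{\eta N/2}$. So $A$ has rank $r$ and relative distance at least $\delta$, except with probability at most $q^{r-N+\eta N/2}\le q^{1-\eta N/2}$. For large $N$ we have $N-r+1\le2\eta N$, and hence
\[\binom N{r-1}\le\left(\frac e{2\eta}\right)^{2\eta N}.\]
By Observation~\ref{obs:minimal}(b), we can take $\kappa=O(\eta\log(1/\eta))$. Finally, $q\ge\eps^{-2}$ gives $x_0=1/\eps$. Substituting into~\eqref{eq:general} yields~\eqref{eq:sharp}.

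In both cases, all steps take polynomial time and fail with probability $2^{-\Omega(k)}$.
\end{proof}

\section{Explicit Constructions}\label{sec:explicit}

Lemma~\ref{lem:sum} is deterministic, so it suffices to construct spreadings explicitly.

\subsection{High-Rate Regime}

The use of $\F_2$-independent coefficients in the following proof, including a spare one to secure full rank, comes from~\cite[Lemma 4.3]{ADGMSW}.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Let $A\in\F_2^{r\times N}$ be a code from Fact~\ref{fact:good}, with rate at least $R$ and relative distance at least $\delta=\delta(R)$. After row operations and a permutation of columns, its first $r$ columns form the identity matrix. Let $\Gamma:[K]\times[t]\to[N]$ be the $(\delta,\eps/2)$-disperser of Lemma~\ref{lem:disperser} with parameter $a$. Set $M=\lfloor K/r\rfloor$ and $k=Mr$. Since $K\ge r$, we have $K/2\le k\le K$.

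Let $q=2^{t+1}$, which satisfies the claimed bound, and let $\zeta_0,\dots,\zeta_t$ be a basis of $\F_q$ over $\F_2$. For $i\in[k]$, let column $i$ of $S$ be
\[\sum_{y=1}^t\zeta_y\one_{\Gamma(i,y)},\]
to which we add $\lambda_i\one_i$ with $\lambda_i\in\{0,\zeta_0\}$ when $i\le r$. The first $r$ columns of $AS$ then form a fixed matrix plus $\diag(\lambda_1,\dots,\lambda_r)$. By Lemma~\ref{lem:diag}, we can choose the $\lambda_i$ so that $AS$ has rank $r$.

Let $\vz$ be a minimal message of $A$, viewed as a code over $\F_q$. By Observation~\ref{obs:minimal}(c), we may scale $\vz$ to be binary. Then $\vc=\vz^\top A$ is binary and has weight at least $\delta N$. For $y\ge1$, the coefficient of $\zeta_y$ in the $i$-th entry of $\vz^\top AS$ is $c_{\Gamma(i,y)}$. So this entry is nonzero unless $i$ misses the support of $\vc$. That happens for at most $\eps K/2\le\eps k$ indices $i$.

Thus $S$ is a $(t+1,(1-\eps)k)$-spreading of $A$. Since $q\ge4$, Lemma~\ref{lem:sum} gives a $(1-\eps)k$-unshardable code of rate at least $R$. Its locality is $M(t+1)\le2tK/r=O_R(a/\eps)$.
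\end{proof}

\subsection{Arbitrary Fields}

Over a prescribed field, we replace the field extension by concatenation with an inner code, as in~\cite{ABNNR}.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $A\in\F_q^{r\times N}$ be a code from Fact~\ref{fact:good}, with rate at least $R$ and relative distance at least $\delta$. Let $\Gamma:[K]\times[t]\to[N]$ be the $(\delta,\gamma/4)$-disperser of Lemma~\ref{lem:disperser} with $a=2$. Put $n_0=\lceil16t\ln q/\gamma^2\rceil$. We need a matrix $E\in\F_q^{t\times n_0}$ in which each nontrivial combination of rows has at most $(1/q+\gamma/4)n_0$ zeros. By~\eqref{eq:chernoff}, a random matrix fails with probability at most $q^te^{-\gamma^2n_0/8}<1$. So we can find $E$ by exhaustive search.

Give $S$ the column $\sum_{y=1}^tE_{y,x}\one_{\Gamma(i,y)}$ for each $(i,x)\in[K]\times[n_0]$. For any $\vz\ne0$, at most $\gamma K/4$ inputs $i$ miss the support of $\vz^\top A$. Hence
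\[|\vz^\top AS|\ge(1-\gamma/4)(1-1/q-\gamma/4)Kn_0\ge(1-1/q-\gamma/2)Kn_0.\]
Note that $r\le K\le\gamma Kn_0/4$. Delete fewer than $r$ columns of $S$ so that $k=Mr$ columns remain. All the weights above are still at least $(1-1/q-3\gamma/4)Kn_0$. This is positive, so $AS$ has rank $r$. Lemma~\ref{lem:sum} loses at most $r$ more, and gives unshardability at least $(1-1/q-\gamma)k$. The locality is
\[Mt\le\frac{tK}{r}\cdot n_0=O_R\big(\gamma^{-3}\log^2(1/\gamma)\log q\big).\qedhere\]
\end{proof}

\begin{remark}
Without explicitness, the locality in Theorem~\ref{thm:all} improves to $O_R(\gamma^{-2}\log(1/\gamma))$. Apply Lemma~\ref{lem:random} to the same $A$, with $\kappa=\ln4$, $p=1/q+\gamma/4$, $\eps=1/q+\gamma/2$ and $M=\lceil32/\gamma^2\rceil$. Then apply Lemma~\ref{lem:sum}, which loses at most $r\le\gamma k/2$.
\end{remark}

\begin{remark}[Local decoding under errors]\label{rem:ldc}
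The proof of Theorem~\ref{thm:all} accepts any base code of constant rate and relative distance. For each $R<1$ and some $\delta>0$, Kopparty, Meir, Ron-Zewi and Saraf~\cite[Theorem 1.1]{KMRS} give explicit binary linear codes of rate at least $R$ and relative distance at least $\delta$ that are locally correctable from a $\delta$ fraction of errors with $2^{O(\sqrt{\log N\log\log N})}$ queries. Take these as $A$. A $\delta/M$ fraction of errors in a codeword of $G$ corrupts at most a $\delta$ fraction of each summand. Each message symbol is a sum of at most $Mt$ codeword symbols, and by repetition we can correct each of them with error probability at most $1/(4Mt)$. This gives explicit binary $(1/2-\gamma)k$-unshardable codes of rate at least $R$ that are locally decodable from an $\Omega_{R,\gamma}(1)$ fraction of errors with $2^{O(\sqrt{\log n\log\log n})}$ queries.
\end{remark}

\subsection{Low-Rate Regime}

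If rate $1/\ell$ is acceptable, one query to each summand is enough. The first part below meets the bound $s\le k-k/\ell+1$ exactly. Previously, this bound was approached for general $\ell$ only by non-explicit codes over fields of size $\ell^{O(k)}$~\cite[Theorem 6.4]{ADGMSW}.

\begin{proposition}\label{prop:low}\leavevmode
\begin{enumerate}
\item For all $1\le\ell\le k<q$, there is an explicit $(\ell,k-\lceil k/\ell\rceil+1)$-unshardable linear code over $\F_q$ of rate $1/\ell$.
\item For $0<\eps\le1/4$ and every square prime power $q\ge(1+4/\eps)^2$, there is an explicit infinite family of $(O(1/\eps),(1-\eps)k)$-unshardable linear codes over $\F_q$ of rate $\Omega(\eps)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For the first part, regard the message as the values of a polynomial $f$ of degree less than $k$ at $k$ distinct nonzero points. Split the exponents $0,\dots,k-1$ into $\ell$ nonempty intervals of length at most $\lceil k/\ell\rceil$, and write $f=f_1+\dots+f_\ell$ accordingly. The codeword lists the values of every $f_j$ at the $k$ points, so the locality is $\ell$. By Observation~\ref{obs:minimal}(a) and (d), a minimal message has $f=f_j$ for some $j$. Such a polynomial is a monomial times a polynomial of degree less than $\lceil k/\ell\rceil$. So it vanishes at no more than $\lceil k/\ell\rceil-1$ of the points.

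For the second part, take the code of Fact~\ref{fact:ag} with $r=\lfloor\eps N/4\rfloor$. Delete fewer than $r$ coordinates to obtain a code $A$ of length $k=Mr\ge N/2$. Each nonzero message has at most $\eps N/2\le\eps k$ zeros in its codeword. So the identity matrix is a $(1,(1-\eps)k)$-spreading of $A$, and Lemma~\ref{lem:sum} applies with $M=O(1/\eps)$.
\end{proof}

\appendix

\section{Construction of the Disperser}\label{app:disperser}

We prove Lemma~\ref{lem:disperser} by placing copies of a constant-size disperser along spectral expanders. The method is that of~\cite{GW,RVW}, and our description in terms of gadgets is close to~\cite{Golowich}.

We use bipartite Ramanujan multigraphs~\cite{MSS,Cohen}. For each $d\ge3$ and each $w$, one can construct in polynomial time a $d$-regular bipartite multigraph on two copies of $[w]$ whose normalized biadjacency matrix $P$ satisfies $\|P-Q\|\le2/\sqrt d$. Here $Q$ has all entries $1/w$, and the norm is the operator norm. We view this as a directed graph on $[w]$ with all in-degrees and out-degrees equal to $d$, and call it a \emph{degree-$d$ expander}.

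\begin{proof}[Proof of Lemma~\ref{lem:disperser}]
Set $L=\ln(1/\eps)$, $\beta=1/(8a)$, and
\[b=4\left\lceil\frac{\ln(2/\eps)}{\ln a}\right\rceil,\quad d_1=\left\lceil\frac{32}{\delta\beta}\right\rceil,\quad d_2=\left\lceil\frac4{\beta^2}\right\rceil,\quad t_0=\left\lceil\frac{2(\ln(4e/\eps)+4L)}\delta\right\rceil.\]
Choose an integer $m'$ such that $K_0=d_2^{b-1}m'$ satisfies $\eps LK_0\ge d_1$. Put $m=\lfloor\eps LK_0/d_1\rfloor$ and $N_0=d_1m$, so that $\eps LK_0/2\le N_0\le\eps LK_0$. None of these parameters depends on $N$. We first treat the case $N=bwm$ for an integer $w$, and ignore the requirement $K\ge N$.

\medskip\noindent\textbf{The gadget.} Let $h=\lfloor\eps K_0/4\rfloor+1$. A random map $\Gamma_0:[K_0]\times[t_0]\to[N_0]$ fails to be a $(\delta/2,\eps/4)$-disperser with probability at most
\[2^{N_0}\binom{K_0}he^{-\delta t_0h/2}\le2^{N_0}\left(\frac{4e}\eps\,e^{-\delta t_0/2}\right)^h\le2^{N_0}e^{-\eps LK_0}<1.\]
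We find such a disperser $\Gamma_0$ by exhaustive search.

\medskip\noindent\textbf{The construction.} Let $V=[b]\times[w]$, and call $\{j\}\times[w]$ its $j$-th \emph{layer}. Identify $[N]$ with $V\times[m]$. Take a degree-$d_1$ expander $P_1$ on $V$. The \emph{window} of $v\in V$ is the list of all pairs $(u,x)$, where $u$ is an out-neighbor of $v$, counted with multiplicity, and $x\in[m]$. Each window has $N_0$ entries.

Take a degree-$d_2$ expander $P_2$ on $[w]$. An input of $\Gamma$ consists of a walk $(v_1,\dots,v_b)$ in this graph, specified by its edges, and a label in $[m']$. So $K=wK_0$. The \emph{cloud} of $(j,u)\in V$ is the set of inputs with $v_j=u$. Each cloud has $K_0$ elements.

For each $v\in V$, place a copy of $\Gamma_0$ from the cloud of $v$ to the window of $v$. Each input lies in $b$ clouds, so it has $t=bt_0=O_\delta(L^2/\log a)$ outputs. Moreover,
\[\frac{tK}N=\frac{t_0d_1K_0}{N_0}\le\frac{2t_0d_1}{\eps L}=O_\delta(a/\eps).\]

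\medskip\noindent\textbf{The analysis.} Let $U\subseteq V\times[m]$ have density $\mu\ge\delta$. Call $v\in V$ \emph{good} if at least a $\delta/2$ fraction of its window lies in $U$, and \emph{bad} otherwise. Let $f(u)$ be the density of $U$ in $\{u\}\times[m]$. Then $f$ has mean $\mu$ and variance at most $\mu$. The density of $U$ in the window of $v$ is $(P_1f)(v)$, which has mean $\mu$ and variance at most $4\mu/d_1$. By Chebyshev's inequality, the fraction of bad vertices is at most $16/(\mu d_1)\le\beta/2$. So there is a set $J$ of $b/2$ layers, in each of which the fraction of bad vertices is at most $\beta$.

Let $\Pi_j$ be the coordinate projection of $\mathbb{R}^w$ onto the bad vertices of layer $j$. For $j<j'$ in $J$, we have $\|\Pi_jQ\Pi_{j'}\|\le\beta$ and $\|P_2^{j'-j}-Q\|\le\beta$. Hence $\|\Pi_jP_2^{j'-j}\Pi_{j'}\|\le2\beta$. The unit vector $\vu$ with all entries $1/\sqrt w$ satisfies $\|\Pi_j\vu\|\le\sqrt\beta$ for $j\in J$. Therefore, for $j_1<\dots<j_c$ in $J$, a random walk is bad in all of these layers with probability
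\[\vu^\top\Pi_{j_1}P_2^{j_2-j_1}\Pi_{j_2}\cdots P_2^{j_c-j_{c-1}}\Pi_{j_c}\vu\le\beta(2\beta)^{c-1}\le(2\beta)^c.\]
By a union bound, the fraction of inputs that are bad in at least $b/4$ layers of $J$ is at most $2^{b/2}(2\beta)^{b/4}=a^{-b/4}\le\eps/2$.

Suppose that more than an $\eps$ fraction of the inputs miss $U$. Then more than an $\eps/2$ fraction both miss $U$ and are good in more than half of the layers of $J$. By averaging, there is $j\in J$ such that more than an $\eps/4$ fraction of the inputs miss $U$ and are good in layer $j$. The clouds of layer $j$ partition the inputs into equal parts. So some good vertex has a cloud in which more than an $\eps/4$ fraction of the inputs miss $U$. This contradicts the choice of $\Gamma_0$. Hence $\Gamma$ is a $(\delta,\eps)$-disperser.

\medskip\noindent\textbf{General sizes.} For arbitrary large $N$, run the construction with $\delta/2$ in place of $\delta$, on a range $[N']$ with $N\le N'\le2N$ and $N'$ divisible by $bm$. Replace every output larger than $N$ by $1$. The result is a $(\delta,\eps)$-disperser into $[N]$. Finally, if $K<N$, repeat each input $\lceil N/K\rceil$ times. The new value of $K$ lies between $N$ and $2N$, and $tK\le2tN=O_\delta(1/\eps)\cdot N$.
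\end{proof}

\end{document}
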